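\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{On the number of treatments in double arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A double array is an $r\times c$ row--column design on $v$ treatments in which the rows and the columns each carry a balanced incomplete block design. The bound $v\ge r+c-1$ is known when, in addition, rows and columns are adjusted orthogonal, and it has been open whether it holds without that assumption. We prove that it does. In fact it follows from the divisibility conditions alone, which answers a question of J\"ager, Markstr\"om, \"Ohman and Shcherbak. More precisely, $v-(r+c-1)$ is always a nonnegative integer multiple of $(r-1)(c-1)/(r+c-e-1)$, where $e$ is the replication number, and every multiple occurs for infinitely many admissible parameter sets. We also answer a second question of the same authors by a necessary condition for sesqui arrays that accounts for three nonexistence results found by computer. Selected parameter sets are tabulated.
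\end{abstract}

\section{Introduction}

A row--column design allocates $v$ treatments to the cells of an $r\times c$ array, so that two sources of heterogeneity can be eliminated in one experiment. When there are more treatments than rows or columns, it is natural to require that both component block designs be balanced. Such a design is a double array, and it is a triple array if its rows and columns are also adjusted orthogonal. Early examples were given by Agrawal (1966), and the general theory was set out by McSorley, Phillips, Wallis and Yucas (2005). Later work includes Preece, Wallis and Yucas (2005), Bailey, Cameron and Nilson (2018), J\"ager, Markstr\"om, \"Ohman and Shcherbak (2024), Gordeev, Markstr\"om and \"Ohman (2025) and Gordeev and \"Ohman (2025).

The basic restriction on a triple array is the inequality
\begin{equation}\label{eq:bound}
v\ge r+c-1
\end{equation}
[Bagchi (1998); McSorley et al.\ (2005)]. Its proof is a dimension count that relies on adjusted orthogonality, and the inequality has remained open for double arrays. J\"ager et al.\ (2024, Question 8.2) ask whether there is even an admissible parameter set that violates it.

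We show that there is none, so that \eqref{eq:bound} holds for every double array. The proof attaches a positive integer to each admissible parameter set, and this integer determines the excess $v-(r+c-1)$ exactly. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} gives the bound, the gap above it, and a family of parameter sets showing that the gap cannot be enlarged. Section~\ref{sec:sesqui} treats sesqui arrays and answers Question 8.1 of J\"ager et al.\ (2024). Section~\ref{sec:disc} compares the results with earlier work. The proofs are collected in Appendix~\ref{app:proofs}, and Appendix~\ref{app:table} lists some parameter sets.

\section{Preliminaries}\label{sec:prelim}

Every array considered here has $r$ rows, $c$ columns and one of $v$ treatments in each cell. No treatment is repeated in a row or a column, and each treatment occurs $e$ times, so that $ev=rc$. As is customary, we assume that $v>\max(r,c)$, or equivalently
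\[
e<\min(r,c).
\]
This excludes Latin squares and Youden rectangles, for which \eqref{eq:bound} plainly fails.

Let $R_i$ be the set of treatments in row $i$ and $C_j$ the set of treatments in column $j$. The three balance conditions are as follows.
\begin{itemize}
\item[(RR)] $|R_i\cap R_{i'}|$ takes the same value $\lambda_{rr}$ for all $i\ne i'$.
\item[(CC)] $|C_j\cap C_{j'}|$ takes the same value $\lambda_{cc}$ for all $j\ne j'$.
\item[(RC)] $|R_i\cap C_j|$ takes the same value for all $i$ and $j$.
\end{itemize}
Condition (RC) is adjusted orthogonality. An array is a \emph{double array} if it satisfies (RR) and (CC), and a \emph{triple array} if it satisfies all three conditions. It is a \emph{sesqui array} if it satisfies (RR) and (RC), and a \emph{transposed sesqui array} if it satisfies (CC) and (RC). A sesqui array or transposed sesqui array is \emph{proper} if it is not a triple array.

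Counting the other occurrences of the treatments in a fixed row, or in a fixed column, gives
\begin{equation}\label{eq:count}
\lambda_{rr}=\frac{c(e-1)}{r-1},\qquad \lambda_{cc}=\frac{r(e-1)}{c-1}.
\end{equation}
The same count shows that the constant in (RC) is $e$. A triple $(v,r,c)$ of positive integers with $v>\max(r,c)$ is called \emph{admissible} if $e=rc/v$ and both numbers in \eqref{eq:count} are integers. Thus double arrays and triple arrays have the same admissible triples. An admissible triple is \emph{extremal} if $v=r+c-1$.

A $2$-$(u,k,\lambda)$ design is a family of $k$-subsets, called blocks, of a set of $u$ points, such that every two points lie in exactly $\lambda$ blocks. It is symmetric if it has $u$ blocks, and then any two blocks meet in $\lambda$ points. A residual of a symmetric design is obtained by deleting one block together with its points. The \emph{column design} of an array has the columns as its points and one block for each treatment, consisting of the columns that contain the treatment. Condition (CC) says that this is a $2$-$(c,e,\lambda_{cc})$ design.

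The following classical result is used only in Section~\ref{sec:sesqui}.

\begin{lemma}[Hall and Connor (1954)]\label{lem:HC}
Let $n\ge5$. Every $2$-$\bigl(\binom{n-1}{2},\,n-2,\,2\bigr)$ design is a residual of a symmetric $2$-$\bigl(\binom n2+1,\,n,\,2\bigr)$ design.
\end{lemma}

\section{Admissible parameters of double arrays}\label{sec:main}

We first define an invariant of an admissible triple and show that it is an integer. We then deduce the bound, and finally determine which values the invariant takes.

\subsection{The index of an admissible triple}

The \emph{index} of an admissible triple $(v,r,c)$ is the positive rational number
\begin{equation}\label{eq:index}
t=\frac{(r+c-1)(r-e)(c-e)}{e\,(r-1)(c-1)}.
\end{equation}
The numbers $c-\lambda_{rr}$ and $r-\lambda_{cc}$ are the orders of the two component designs, that is, their replication numbers minus their concurrences. Neither has to be divisible by $e$, but their product is.

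\begin{lemma}\label{lem:div}
For every admissible triple, $e$ divides both $(r-e)(c-e)$ and $(c-\lambda_{rr})(r-\lambda_{cc})$.
\end{lemma}

\begin{theorem}\label{thm:index}
Let $(v,r,c)$ be an admissible triple with index $t$. Then:
\begin{itemize}
\item[\textup{(a)}] $t$ is a positive integer, namely
\[
t=\frac{(c-\lambda_{rr})(r-\lambda_{cc})-(r-e)(c-e)}{e};
\]
\item[\textup{(b)}] the excess of $v$ over $r+c-1$ is
\[
v-(r+c-1)=(t-1)\,\frac{(r-1)(c-1)}{r+c-e-1}.
\]
\end{itemize}
\end{theorem}

\subsection{The bound and the gap above it}

Since $r+c-e-1>0$, the next two statements are immediate from Theorem~\ref{thm:index}.

\begin{corollary}\label{cor:bound}
Every admissible triple satisfies $v\ge r+c-1$, with equality if and only if its index is $1$. In particular, every double array has at least $r+c-1$ treatments.
\end{corollary}

\begin{corollary}\label{cor:gap}
If an admissible triple is not extremal, then
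\[
v\ge r+c-1+\frac{(r-1)(c-1)}{r+c-e-1},
\]
with equality if and only if its index is $2$.
\end{corollary}

\begin{example}
The triple $(35,7,15)$ has $e=3$, $\lambda_{rr}=5$ and $\lambda_{cc}=1$. The two orders are $10$ and $6$, so $t=(60-48)/3=4$. Part (b) of Theorem~\ref{thm:index} gives the excess $3\cdot84/18=14=35-21$.
\end{example}

\begin{example}
None of the three divisibility conditions can be dropped from Corollary~\ref{cor:bound}. For $(v,r,c)=(15,9,10)$, the numbers $e=6$ and $\lambda_{cc}=5$ are integers, but $\lambda_{rr}=25/4$ is not, and $v<r+c-1$. Transposing gives the corresponding example for $\lambda_{cc}$. For $r=16$, $c=21$ and $e=11$, the numbers in \eqref{eq:count} are the integers $14$ and $8$, but $e$ does not divide $rc$, and $rc/e<31<r+c-1$.
\end{example}

\subsection{Admissible triples with a prescribed index}

The extremal triples $(n^2+n,\,n+1,\,n^2)$, $n\ge2$, show that index $1$ occurs infinitely often. The next theorem does the same for every larger index.

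\begin{theorem}\label{thm:family}
Let $t\ge2$ and $i\ge1$ be integers with $ti\ge3$, and put
\[
w=ti-2,\qquad g=t(i+1)-1,\qquad h=(i+1)w+1,
\]
\[
r=h(w+1+gw),\qquad c=(w+1)(h+g),\qquad v=(w+1+gw)(h+g).
\]
Then:
\begin{itemize}
\item[\textup{(a)}] $(v,r,c)$ is admissible, with $e=h(w+1)$, $\lambda_{rr}=i(w+t)$ and $\lambda_{cc}=iw(w+1+gw)$;
\item[\textup{(b)}] its index is $t$;
\item[\textup{(c)}] $1<v/(r+c-1)<1+1/i$.
\end{itemize}
\end{theorem}

Taking $t=2$ shows that Corollary~\ref{cor:gap} holds with equality for infinitely many admissible triples. Letting $i$ grow shows that there is no constant $\gamma>1$ such that $v\ge\gamma(r+c-1)$ for all nonextremal admissible triples.

\begin{example}
Let $t=i=2$, so that $w=2$, $g=5$ and $h=7$. Then $(v,r,c)=(156,91,36)$, with $e=21$, $\lambda_{rr}=8$ and $\lambda_{cc}=52$. The excess is $156-126=30$, which equals the smallest positive value $90\cdot35/105$ allowed by Corollary~\ref{cor:gap}.
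\end{example}

\section{Nonexistence of some sesqui arrays}\label{sec:sesqui}

By enumeration, J\"ager et al.\ (2024) found that there are no proper transposed sesqui arrays with $(v,r,c)=(10,5,6)$, $(15,6,10)$ or $(15,9,10)$, although the relevant component designs exist. Their Question 8.1 asks for a simple necessary condition that rules these cases out. In all three, the column design or its complement is a residual of a symmetric design with $\lambda=2$. This forces the rows, as the next theorem shows.

\begin{theorem}\label{thm:sesqui}
Let $n\ge5$, $v=\binom n2$ and $c=\binom{n-1}2$, and let $r=n$ or $r=n(n-3)/2$. Suppose that a transposed sesqui array with these parameters exists. Then its treatments can be labelled by the $2$-subsets of $\{1,\dots,n\}$ so that every row consists of all the $2$-subsets avoiding some point. Each of the $n$ points is avoided in this way by exactly $(r-e)/2$ rows. Consequently:
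\begin{itemize}
\item[\textup{(a)}] if $r=n$, then the array is a triple array;
\item[\textup{(b)}] if $r=n(n-3)/2$, then $n$ is odd.
\end{itemize}
\end{theorem}

Part (a) can be stated without reference to $n$.

\begin{corollary}\label{cor:sesqui}
There is no proper transposed sesqui array with $v=r+c-1$, $\lambda_{cc}=2$ and $r\ge5$.
\end{corollary}

\begin{example}
The triples $(10,5,6)$ and $(15,6,10)$ are the cases $n=5$ and $n=6$ of Theorem~\ref{thm:sesqui}(a). The triple $(15,9,10)$ is the case $n=6$ of Theorem~\ref{thm:sesqui}(b): each point would have to be avoided by $3/2$ rows.
\end{example}

\section{Discussion and concluding remarks}\label{sec:disc}

We have shown that the inequality $v\ge r+c-1$ is a consequence of the divisibility conditions for a double array. The relation to earlier results is as follows.

(a) Bagchi (1998) and McSorley et al.\ (2005) obtained \eqref{eq:bound} under adjusted orthogonality. That condition makes the row contrasts and the column contrasts span orthogonal subspaces, of dimensions $r-1$ and $c-1$, in a space of dimension $v-1$. In a double array the two subspaces need not be orthogonal, and the dimension count gives only $v\ge\max(r,c)$. Corollary~\ref{cor:bound} removes the assumption. Corollary~\ref{cor:gap} also strengthens the known bound for nonextremal triple arrays.

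(b) The closest precedent for the method concerns the inequality of Bose (1942) for resolvable designs. Mikhail (1960) and Murty (1961) showed that it holds whenever the block size divides the number of points, whether or not the design is resolvable. As in their work, we replace a rank argument by the observation that a certain positive number must be an integer. The additional step here is Lemma~\ref{lem:div}, which splits the replication number between the two component designs.

(c) McSorley et al.\ (2005) gave a nonextremal triple array with parameters $(35,7,15)$. Gordeev and \"Ohman (2025) gave a general construction, which also produces examples with parameters $(63,21,15)$. Both parameter sets have index $4$.

(d) The description of a symmetric design with $\lambda=2$ by $2$-regular graphs on the points of a block goes back to Hussain (1945). Theorem~\ref{thm:sesqui} combines it with Lemma~\ref{lem:HC}, and places the three computer results of J\"ager et al.\ (2024) in two infinite families of parameters.

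Theorem~\ref{thm:family} is a statement about parameters only, and we do not claim that the corresponding arrays exist. It would be interesting to know whether there is a double array or a triple array of index $2$. The parameters $(156,91,36)$ are a natural first case.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:div}]
Since $rc=ev$, we have
\begin{equation}\label{eq:m}
(r-e)(c-e)=e\,(v-r-c+e),
\end{equation}
which proves the first assertion.

Put $p=\gcd(e,r)$ and $q=e/p$. As $e$ divides $rc$, the number $q$ divides $(r/p)c$. It is coprime to $r/p$, so $q$ divides $c$. From \eqref{eq:count},
\begin{equation}\label{eq:orders}
(r-1)(c-\lambda_{rr})=c(r-e),\qquad (c-1)(r-\lambda_{cc})=r(c-e).
\end{equation}
Now $p$ divides both $r$ and $e$, so it divides $r-e$ and is coprime to $r-1$. The first equation in \eqref{eq:orders} therefore shows that $p$ divides $c-\lambda_{rr}$. Similarly, $q$ divides both $c$ and $e$, so it divides $c-e$ and is coprime to $c-1$. The second equation shows that $q$ divides $r-\lambda_{cc}$. Hence $e=pq$ divides $(c-\lambda_{rr})(r-\lambda_{cc})$.
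\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(a) Multiplying the two equations in \eqref{eq:orders}, and using $rc-(r-1)(c-1)=r+c-1$, we obtain
\[
(c-\lambda_{rr})(r-\lambda_{cc})-(r-e)(c-e)
=(r-e)(c-e)\Bigl(\frac{rc}{(r-1)(c-1)}-1\Bigr)=et.
\]
By Lemma~\ref{lem:div} the left side is a multiple of $e$, so $t$ is an integer. It is positive by \eqref{eq:index}, because $e<\min(r,c)$.

(b) Let $m=(r-e)(c-e)/e$. By \eqref{eq:index} and \eqref{eq:m},
\begin{equation}\label{eq:two}
t(r-1)(c-1)=(r+c-1)m,\qquad m-(e-1)=v-(r+c-1).
\end{equation}
Writing $r-1=(r-e)+(e-1)$ and $c-1=(c-e)+(e-1)$ gives
\[
(r-1)(c-1)=em+(e-1)(r+c-e-1).
\]
Subtracting this from the first equation in \eqref{eq:two} yields
\[
(t-1)(r-1)(c-1)=(r+c-e-1)\bigl(m-(e-1)\bigr).
\]
The second equation in \eqref{eq:two} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
(a) The numbers $w$, $g$ and $h$ are positive integers, and $e=rc/v=h(w+1)$. We have
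\[
r-e=gwh>0,\qquad c-e=g(w+1)>0,
\]
so $v>\max(r,c)$. Since $w+1=ti-1$,
\[
e-1=w\bigl[(i+1)(w+1)+1\bigr]=w\bigl[(i+1)(ti-1)+1\bigr]=giw.
\]
It follows that
\[
r-1=gw(i+h)=gw(i+1)(w+1),\qquad c-1=g(iw+w+1)=gh.
\]
Also $h+g=(i+1)(w+t)$. Therefore
\[
\frac{c(e-1)}{r-1}=\frac{i(h+g)}{i+1}=i(w+t),\qquad
\frac{r(e-1)}{c-1}=iw(w+1+gw),
\]
and both numbers are integers.

(b) The formulas above give
\[
\frac{(r-e)(c-e)}{e}=g^2w,\qquad (r-1)(c-1)=g^2w(i+1)e,
\]
and
\[
r+c-1=h(w+1+gw)+gh=(g+1)e.
\]
By \eqref{eq:index}, the index is $(g+1)/(i+1)=t$.

(c) The second equation in \eqref{eq:two} gives $v-(r+c-1)=g^2w-giw=gw(g-i)$, where $g-i=(t-1)(i+1)>0$. Hence
\[
0<\frac{v-(r+c-1)}{r+c-1}=\frac{g-i}{g+1}\cdot\frac{gw}{giw+1}<\frac1i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sesqui}]
(i) \emph{Labelling the treatments.} If $r=n$, then $e=n-2$, and we put $D_j=C_j$. If $r=n(n-3)/2$, then $e=\binom{n-2}2$, so that $c-e=n-2$ and $v-r=n$. In this case we let $D_j$ be the complement of $C_j$ in the set of treatments. (For $n=5$ the two values of $r$ coincide, and either choice may be used.)

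In both cases $|D_j|=n$, and each treatment lies in $n-2$ of the sets $D_j$. By (CC), $|D_j\cap D_{j'}|$ is constant for $j\ne j'$, and counting shows that its value is $n(n-3)/(c-1)=2$. Thus the sets $\{j:s\in D_j\}$, one for each treatment $s$, form a $2$-$\bigl(\binom{n-1}2,n-2,2\bigr)$ design.

By Lemma~\ref{lem:HC}, this design is the residual of a symmetric design with $\lambda=2$, with respect to a block $B=\{1,\dots,n\}$. The columns are the points outside $B$, and the treatments are the blocks other than $B$. Each of these blocks meets $B$ in two points, and any two points of $B$ lie in exactly one of them. We may therefore label the treatments by the $2$-subsets of $B$. A point $j$ outside $B$ and a point $a\in B$ lie together in exactly two blocks, neither of which is $B$. Hence each $a\in B$ belongs to exactly two members of $D_j$.

(ii) \emph{The space containing the rows.} Let $W$ be the space of real functions $f$ on the treatments for which $\sum_{s\in D_j}f(s)$ does not depend on $j$. The indicator vectors of $D_1,\dots,D_c$ have the nonsingular Gram matrix $(n-2)I+2J$, where $J$ is the all-ones matrix. They are thus linearly independent, and $\dim W=v-(c-1)=n$.

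For $x\in\mathbb R^n$, define $f_x(\{a,b\})=x_a+x_b$. By (i), the sum of $f_x$ over any $D_j$ is $2\sum_a x_a$, so $f_x\in W$. The linear map $x\mapsto f_x$ is injective because $n\ge3$. Hence $W=\{f_x:x\in\mathbb R^n\}$. By (RC), $|R_i\cap D_j|$ does not depend on $j$, so the indicator function of every row lies in $W$.

(iii) \emph{The possible rows.} Suppose that $f_x$ takes only the values $0$ and $1$. For distinct $a,b,d\in B$,
\[
x_a-x_b=f_x(\{a,d\})-f_x(\{b,d\})\in\{0,1,-1\}.
\]
So $x$ takes at most two values, and if it takes two, they differ by $1$. They cannot both be taken twice, since $f_x$ would then have two values differing by $2$. Thus $x$ is constant, or constant apart from one coordinate $a$.

It follows that $f_x$ is the indicator function of one of four kinds of set: the empty set, the set of all $2$-subsets, the set of those containing $a$, or the set of those avoiding $a$. Their sizes are $0$, $\binom n2$, $n-1$ and $\binom{n-1}2$, which are distinct for $n\ge5$. A row contains $c=\binom{n-1}2$ treatments, so it is of the last kind.

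(iv) \emph{Multiplicities.} Let $m_a$ be the number of rows consisting of the $2$-subsets that avoid $a$. The treatment $\{a,b\}$ is missing from exactly $m_a+m_b$ rows. Hence $m_a+m_b=r-e$ for all $a\ne b$, and so $m_a=(r-e)/2$ for every $a$.

If $r=n$, then $m_a=1$ for every $a$. Any two rows then share exactly $\binom{n-2}2$ treatments, so (RR) holds, which proves (a). If $r=n(n-3)/2$, then $m_a=(n-3)/2$ must be an integer, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sesqui}]
If $v=r+c-1$, then $ev=rc$ gives $r(c-e)=e(c-1)$. The second equation in \eqref{eq:orders} uses only (CC), and it now gives $r-\lambda_{cc}=e$. With $\lambda_{cc}=2$ we obtain $e=r-2$, and \eqref{eq:count} becomes $2(c-1)=r(r-3)$. Hence $c=\binom{r-1}2$ and $v=\binom r2$. Theorem~\ref{thm:sesqui}(a), with $n=r$, shows that the array is a triple array.
\end{proof}

\section{Selected admissible triples}\label{app:table}

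The last column gives the value of $i$ for the triples obtained from Theorem~\ref{thm:family}.

\begin{center}
\begin{tabular}{rrrrrrrrc}
\hline
$v$&$r$&$c$&$e$&$\lambda_{rr}$&$\lambda_{cc}$&$v-(r+c-1)$&$t$&$i$\\
\hline
10&5&6&3&3&2&0&1&\\
12&4&9&3&6&1&0&1&\\
35&7&15&3&5&1&14&4&\\
63&21&15&5&3&6&28&4&\\
99&11&45&5&18&1&44&6&\\
\hline
156&91&36&21&8&52&30&2&2\\
792&561&120&85&18&396&112&2&3\\
2440&1891&280&217&32&1464&270&2&4\\
56&21&16&6&4&7&20&3&1\\
777&481&105&65&14&296&192&3&2\\
204&85&36&15&6&34&84&4&1\\
\hline
\end{tabular}
\end{center}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Agrawal, H. (1966). Some methods of construction of designs for two-way elimination of heterogeneity, I. \emph{J. Amer. Statist. Assoc.} \textbf{61} 1153--1171.
\item Bagchi, S. (1998). On two-way designs. \emph{Graphs Combin.} \textbf{14} 313--319.
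\item Bailey, R. A., Cameron, P. J. and Nilson, T. (2018). Sesqui-arrays, a generalisation of triple arrays. \emph{Australas. J. Combin.} \textbf{71} 427--451.
\item Bose, R. C. (1942). A note on the resolvability of balanced incomplete block designs. \emph{Sankhy\=a} \textbf{6} 105--110.
\item Gordeev, A., Markstr\"om, K. and \"Ohman, L.-D. (2025). Near triple arrays. arXiv:2503.07166.
\item Gordeev, A. and \"Ohman, L.-D. (2025). Resolvable triple arrays. arXiv:2512.08681.
\item Hall, M., Jr. and Connor, W. S. (1954). An embedding theorem for balanced incomplete block designs. \emph{Canad. J. Math.} \textbf{6} 35--41.
\item Hussain, Q. M. (1945). On the totality of the solutions for the symmetrical incomplete block designs: $\lambda=2$, $k=5$ or $6$. \emph{Sankhy\=a} \textbf{7} 204--208.
\item J\"ager, G., Markstr\"om, K., \"Ohman, L.-D. and Shcherbak, D. (2024). Enumeration of row-column designs. arXiv:2406.16444.
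\item McSorley, J. P., Phillips, N. C. K., Wallis, W. D. and Yucas, J. L. (2005). Double arrays, triple arrays and balanced grids. \emph{Des. Codes Cryptogr.} \textbf{35} 21--45.
\item Mikhail, W. F. (1960). An inequality for balanced incomplete block designs. \emph{Ann. Math. Statist.} \textbf{31} 520--522.
\item Murty, V. N. (1961). An inequality for balanced incomplete block designs. \emph{Ann. Math. Statist.} \textbf{32} 908--909.
\item Preece, D. A., Wallis, W. D. and Yucas, J. L. (2005). Paley triple arrays. \emph{Australas. J. Combin.} \textbf{33} 237--246.
\end{list}

\end{document}
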